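\documentclass[leqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}

\title{Lifting non-proper tropical intersections with Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Osserman and Rabinoff that
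the stable tropical intersection number along a connected component $C$ of an
intersection of tropicalizations counts the algebraic intersection points
over the closure of $C$. We tropicalize a single finite scheme over $K(z)$
with respect to a varying Gauss valuation, and follow its points using Newton
polygons. Neither analytic spaces nor earlier lifting theorems for
intersections are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ with a possibly trivial valuation
$\val:K\to\R\cup\{\infty\}$, either complete or algebraically closed, and a
split torus $T$ of dimension $n$ over $K$. Let $X_1,\dots,X_m\subseteq T$,
$m\ge2$, be pure-dimensional closed subschemes whose codimensions add up to
$n$, and put $\Sigma=\bigcap_i\Trop(X_i)$. The stable intersection
$\Trop(X_1)\cdots\Trop(X_m)$ is a combinatorially defined zero-cycle on
$\Sigma$. Osserman and Payne \cite[\S5]{OP} showed that its multiplicity at an
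isolated point of $\Sigma$ is the number of points of $\bigcap_iX_i$ lying
over that point, counted with multiplicity.

On a larger component of $\Sigma$ there is no such pointwise statement. For
example, the lines $y=1$ and $x+y=1-c$ meet at $(-c,1)$. Whenever $\val(c)>0$,
their tropicalizations meet in the ray $\R_{\ge0}\times\{0\}$, and meet stably
at the origin. The tropicalization of $(-c,1)$ slides along this ray as $c$
varies, and for $c=0$ the point leaves the torus.

One must therefore sum over a whole connected component $C$ of $\Sigma$, and
allow points at infinity. A rational pointed fan $\Delta$ is called a
\emph{compactifying fan} for $C$ if every cell of $C$ has a recession cone
which is a union of cones of $\Delta$. Let $\ol X_i$ be the closure of $X_i$
in the toric variety $X(\Delta)$, and $\ol C$ the closure of $C$ in its
tropicalization $N_\R(\Delta)$.

\begin{thm*}[Osserman--Rabinoff \cite{OR}]
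Let $\Delta$ be a compactifying fan for $C$ with $X(\Delta)$ smooth. Suppose
that the set of closed points $\xi\in\bigcap_i\ol X_i$ with
$\trop(\xi)\in\ol C$ is finite. Then
\[
\sum_{\trop(\xi)\in\ol C} i_K\big(\xi,\,\ol X_1\cdots\ol X_m;\,X(\Delta)\big)
=\sum_{v\in C} i\big(v,\,\Trop(X_1)\cdots\Trop(X_m)\big).
\]
\end{thm*}

We reprove this as Theorem~\ref{thm:main}, which also covers the more general
fans of \cite[Theorem~6.4]{OR} and the criterion of \cite{OR} for the
finiteness hypothesis to hold automatically.

The proof in \cite{OR} builds on Rabinoff's treatment of hypersurfaces
\cite{Rab}. It constructs a family of analytic spaces over an annulus, proves
that the family is proper and generically finite, proves that analytic
intersection numbers are constant in such families, and then applies the
theorem of Osserman and Payne to a nearby fiber. He's generalization \cite{He}
follows the same analytic strategy.

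Our argument runs as follows. Translate the $X_i$ by torus elements with
coordinates $1+a_jz^{w_j}$, where $z$ is a variable and the $a_j$ are generic.
The translates meet in a finite scheme $Z$ over $K(z)$. For $r\in\R$,
tropicalize $Z$ using the Gauss valuation for which $z$ has valuation $r$.
This gives a finite multiset $\trop_r(Z)$, which moves continuously with $r$
because it can be read off from Newton polygons. It has three properties.
\begin{itemize}
\item For small $r<0$ it is a transverse intersection of translates of the
$\Trop(X_i)$. So at $r=0$ it is the stable intersection.
\item For $r\ge0$ the elements $1+a_jz^{w_j}$ have valuation zero. So the
points stay in $\Sigma$, and none of them can enter or leave $C$.
\item As $r\to\infty$, the points in $C$ converge to the tropicalizations of
the points of $\ol X_1\cdots\ol X_m$ over $\ol C$.
\end{itemize}
Together these give the theorem. The second property takes the place of the
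analytic properness and continuity theorems. Since the tropical varieties do
not move for $r\ge0$, we also need no thickenings of $C$.

Several ingredients have precedents. Moving by the torus action and the
conditions on $\Delta$ come from \cite{Rab,OR}, and section~\ref{sec:fans} is
a shortened form of \cite[\S3]{OR}. That generic translates realize the stable
intersection is known from \cite{OP,JY}, and is close to the formula of
\cite{ST}; we prove the case we need directly. Computing a multiplicity by
counting the branches of a deformation is classical \cite[Chapter~11]{Ful}, and
studying a tropicalization through its projections goes back to \cite{BG}. For
plane curves, stable intersections were studied through resultants in
\cite{Tab}, and \cite{BL,Mor} locate intersection points using the unbounded
rays of a tropical modification. The rays in Proposition~\ref{prop:paths} play
a similar role.

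\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} gives the
definitions and the foundational facts that we quote.
Section~\ref{sec:fans} treats closures of polyhedra.
Section~\ref{sec:gauss} contains the Newton polygon argument. In
section~\ref{sec:moving} we construct $Z$ and relate it to the two kinds of
multiplicity. The theorem is deduced in section~\ref{sec:main} and illustrated
in section~\ref{sec:example}.

\section{Tropicalizations and multiplicities}\label{sec:prelim}

\subsection*{Toric varieties}
Let $M$ and $N$ be the character and cocharacter lattices of $T$. Our sign
convention is $\langle u,\trop(\xi)\rangle=\val(x^u(\xi))$, and $\sigma^\vee$
consists of the functionals which are nonnegative on $\sigma$. Throughout,
$V=X(\Delta)$ is a smooth toric variety. Given $\sigma\in\Delta$, we may choose
coordinates in which
\[
\sigma=\R_{\ge0}^e\times\{0\},\qquad X(\sigma)=\A^e\times\G_m^{n-e},\qquad
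N_\R(\sigma)=(\R\cup\{\infty\})^e\times\R^{n-e},
\]
and $\trop$ is the coordinatewise valuation. The sets $N_\R(\sigma)$ form an
open cover of $N_\R(\Delta)$. The orbit $O(\sigma)=\{0\}\times\G_m^{n-e}$ maps
to $\{\infty\}^e\times\R^{n-e}$, which we call the \emph{stratum} of $\sigma$.
Closures are taken in $V$ or $N_\R(\Delta)$ unless we say otherwise.

\subsection*{Foundational facts}
We use the following basic properties of tropicalization; see
\cite[\S\S3.2--3.4 and \S6.2]{MS}. Here the ground field is algebraically
closed with value group $\R$, and $X\subseteq T$ is a pure-dimensional closed
subscheme. (Over other fields, $\Trop(X)$ is computed after extending scalars
to such a field.)
\begin{itemize}
\item[(T1)] The set $\Trop(X)=\trop(X(K))$ supports a polyhedral complex of
pure dimension $\dim X$, with weights $m(P)$ on its facets. Its formation
commutes with valued field extensions, translations and products.
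\item[(T2)] Suppose that $0$ lies in the relative interior of a facet $P$, and
let $N_P\subseteq N$ be the lattice parallel to $P$. Take the closure of $X$
in the torus over the valuation ring. As a cycle, its closed fiber is a sum of
$m(P)$ cosets of the subtorus with cocharacter lattice $N_P$.
\item[(T3)] We have $\trop(\ol X(K))\subseteq\ol{\Trop(X)}$.
\end{itemize}
We also use Hensel's lemma in the following form \cite[Tag~04GG]{Stacks}.
\begin{itemize}
\item[(H)] Let $B$ be an algebra of finite type over a henselian local ring
$R$. The local ring of $B$ at an isolated point of the closed fiber is finite
over $R$, and is a direct factor of $B$.
\end{itemize}

\subsection*{Intersection multiplicities}
As in \cite{OR}, both multiplicities are defined by intersecting a product
with the diagonal. For $m=2$ this agrees with intersecting the two factors
directly. At an isolated point $\xi$ of $I=\bigcap_i\ol X_i$, set
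\[
i_K(\xi)=i_K(\xi,\,\ol X_1\cdots\ol X_m;\,V)=\sum_j(-1)^j\dim_K
\operatorname{Tor}_j^{\cO_{V^m,\xi}}
\big(\cO_{V,\xi},\,\cO_{\prod\ol X_i,\xi}\big),
\]
where $V$ is embedded diagonally in $V^m$.

For the tropical side, let $S=T^{m-1}\cong\G_m^k$, where $k=(m-1)n$. Write
points of $S$ as $s=(s_2,\dots,s_m)$ and put $s_1=1$. Identify $T\times S$ with
$T^m$ by $(x,s)\mapsto(s_1x,\dots,s_mx)$. The diagonal becomes $T\times\{1\}$,
and $\prod_iX_i$ becomes a subscheme $Y\subseteq T\times S$ of pure dimension
$k$ whose fiber over $s$ is
\[ Y_s=\textstyle\bigcap_i s_i^{-1}X_i. \]
Let $f:N_\R\times\R^k\to\R^k$ be the projection, and identify each of its
fibers with $N_\R$. Choose $w\in\Z^k$ outside the finitely many proper
subspaces spanned by lattices $f(N_P)$, for $P$ a cell of $\Trop(Y)$. For small
$r\ne0$, the fiber $f^{-1}(rw)$ then meets $\Trop(Y)$ only in the relative
interiors of facets on which $f$ is injective. The \emph{stable intersection}
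is the zero-cycle
\begin{equation}\label{eq:stable}
\Trop(X_1)\cdots\Trop(X_m)=\lim_{r\to0^-}\ \sum_P
m(P)\,[\Z^k:f(N_P)]\cdot\big[P\cap f^{-1}(rw)\big],
\end{equation}
summed over those facets. It does not depend on $w$, and we fix a $w$ with
positive coordinates. We abbreviate its multiplicity at $v$ to $i(v)$.

\section{Compactifying fans}\label{sec:fans}

Fix polyhedral structures on the $\Trop(X_i)$. The cells of $\Sigma$ are the
nonempty intersections of their cells. Fix a connected component $C$ of
$\Sigma$, and write $\rho(P)$ for the recession cone of a polyhedron $P$.

\begin{defn}\label{def:adm}
The fan $\Delta$ is \emph{admissible} for $C$ if there is a finite set $\cP$ of
polyhedra, whose union meets $\Sigma$ exactly in $C$, such that for each
$P\in\cP$:
\begin{itemize}
\item[(a)] $\rho(P)$ is a union of cones of $\Delta$;
\item[(b)] if $i\ge2$ and $Q$ is a cell of $\Trop(X_i)$ meeting $P$, then
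$\rho(P\cap Q)$ contains every cone of $\Delta$ whose relative interior it
meets.
\end{itemize}
\end{defn}

A compactifying fan for $C$ is admissible: take $\cP$ to be the set of cells of
$C$, and note that $P\cap Q$ is again such a cell. For $m=2$, a compactifying
datum $(\Delta,\cP)$ in the sense of \cite{OR} satisfies these conditions by
definition.

\begin{lem}\label{lem:poly}
Let $P,Q\subseteq N_\R$ be polyhedra, and let $v\in\ol Q$ lie in the stratum of
$\sigma$.
\begin{enumerate}
\item The cone $\rho(Q)$ meets $\relint(\sigma)$.
\item If $v\in\ol P$ and $\sigma\subseteq\rho(P)$, then $v\in\ol{P\cap Q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=(\infty,\dots,\infty,b)$, and let $(a_j,b_j)\in Q$ converge to $v$. For
any $a\in\R^e$ we have $(a,b_j)\in Q-\sigma$ for large $j$. Since $Q-\sigma$ is
a polyhedron, it is closed, so
\begin{equation}\label{eq:poly}
\R^e\times\{b\}\subseteq Q-\sigma .
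\end{equation}
Hence $\rho(Q)-\sigma=\rho(Q-\sigma)$ contains $\R^e\times\{0\}$, which gives
(1). In (2), the inclusion \eqref{eq:poly} for $P$ gives a point
$(a_0,b)\in P$, so $P$ contains $(a,b)$ whenever $a\ge a_0$ coordinatewise. By
\eqref{eq:poly}, $Q$ contains such points with all coordinates of $a$
arbitrarily large.
\end{proof}

\begin{prop}\label{prop:fan}
Suppose that $\Delta$ is admissible for $C$.
\begin{enumerate}
\item Let $v\in\ol C$ lie in the stratum of $\sigma$. If $i\ge2$ and $Q$ is a
cell of $\Trop(X_i)$ with $v\in\ol Q$, then $\sigma\subseteq\rho(Q)$.
\item The set $\ol C$ is open and closed in $E=\bigcap_i\ol{\Trop(X_i)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\in\ol C$ lie in the stratum of $\sigma$, and choose $P\in\cP$ with
$v\in\ol P$. By Lemma~\ref{lem:poly}(1) and (a), we have
$\sigma\subseteq\rho(P)$. So $v\in\ol{P\cap Q}$ for every polyhedron $Q$ with
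$v\in\ol Q$. Now (1) follows from Lemma~\ref{lem:poly}(1) and (b).

For (2), let $v'\in E$, and choose cells $Q_i$ of $\Trop(X_i)$ with
$v'\in\ol Q_i$. If $v'$ is close enough to $v$, then it lies in the stratum of a
face of $\sigma$, and $v\in\ol Q_i$ for all $i$. By (1) and repeated use of
Lemma~\ref{lem:poly}(2), both $v$ and $v'$ lie in the closure of
$Q=\bigcap_iQ_i$. In particular $Q$ meets $P$. Thus the convex set
$Q\subseteq\Sigma$ meets $C$, so $Q\subseteq C$ and $v'\in\ol C$.
\end{proof}

\section{Gauss valuations and Newton polygons}\label{sec:gauss}

In this section $K$ is algebraically closed with value group $\R$. Let
$F=K(z)$. For $r\in\R$, the \emph{Gauss valuation} $\nu_r$ on $F$ is given by
\[ \nu_r\Big(\sum c_jz^j\Big)=\min_j\big(\val(c_j)+jr\big). \]
Let $\Omega$ be an algebraic closure of $K((z))$, with its $z$-adic valuation,
and let $L\subseteq\Omega$ be the algebraic closure of $F$. If $y\in T(\Omega)$
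extends to a point of $V$ over the $z$-adic valuation ring, we call its
reduction $\lim y\in V(K)$ the \emph{limit} of $y$.

Let $Z\subseteq T_F$ be a finite subscheme. List its geometric points
$y_1,\dots,y_d\in T(L)$, each repeated according to its length in $Z_L$. Extend
$\nu_r$ to $L$, and let $\trop_r(Z)$ be the multiset of the resulting
tropicalizations of the $y_j$. It is a point of the symmetric power
$(N_\R)^d/\mathfrak S_d$.

\begin{prop}\label{prop:paths}
\leavevmode
\begin{enumerate}
\item The multiset $\trop_r(Z)$ does not depend on the extension of $\nu_r$,
and is continuous in $r$.
\item There are $p_j,q_j\in N_\R$ such that
$\trop_r(Z)=\{p_j+rq_j\}_{j=1}^d$ for all large $r$, with the following
property. The point $y_j$ has a limit if and only if $q_j$ lies in a cone of
$\Delta$, and then
\[ \trop(\lim y_j)=\lim_{r\to\infty}(p_j+rq_j). \]
\end{enumerate}
\end{prop}

\begin{proof}
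We may assume $d\ge1$. Choose a finite set $U\subset M$ with more than
$(n-1)\binom{2d}2$ elements, any $n$ of which are linearly independent. A
nonzero vector is killed by at most $n-1$ of them, so on any set of at most
$2d$ points of $N_\R$ some $u\in U$ is injective. Thus a multiset of size $d$
is determined by its images under the $u\in U$.

Fix $u\in U$, put $\lambda_j=x^u(y_j)$, and let $e_0=1,e_1,\dots,e_d$ be the
elementary symmetric functions of the $\lambda_j$. They lie in $F$, because up
to sign they are the coefficients of the characteristic polynomial of $x^u$ on
$\cO(Z)$. Let $\nu$ be a valuation on $L$ with values in any ordered group, and
order the $\lambda_j$ so that $\nu(\lambda_1)\le\dots\le\nu(\lambda_d)$. Then
\begin{equation}\label{eq:newton}
\begin{gathered}
\nu(e_j)\ge\nu(\lambda_1)+\dots+\nu(\lambda_j),\\
\text{with equality if $j=d$ or $\nu(\lambda_j)<\nu(\lambda_{j+1})$.}
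\end{gathered}
\end{equation}
For real values, these relations say that the $\nu(\lambda_j)$ are the slopes
of the Newton polygon, the lower convex hull of the points $(j,\nu(e_j))$.

(1) Taking $\nu=\nu_r$, we see that the image of $\trop_r(Z)$ under $u$ is a
continuous function of the numbers $\nu_r(e_j)$ with $e_j\neq0$. These are
independent of the extension and continuous in $r$. As $r'\to r$, the multisets
$\trop_{r'}(Z)$ stay bounded, since $U$ spans $M_\R$. Any accumulation point
has the same images under $U$ as $\trop_r(Z)$, so is equal to it.

(2) Fix compatible roots of $z$ in $\Omega$. Each $g\in\Omega^\times$ has a
$z$-adic leading term $cz^a$, with $c\in K^\times$ and $a\in\mathbb Q$. Let
$\omega(g)$ be the affine function $r\mapsto\val(c)+ar$. If we order affine
functions by their values for large $r$, then $\omega$ is a valuation. For
each $g\in F^\times$ we have $\nu_r(g)=\omega(g)(r)$ for large $r$, as one sees
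at once for polynomials. Define $p_j$ and $q_j$ by
\[ \omega(x^u(y_j))(r)=\langle u,p_j+rq_j\rangle\qquad(u\in M). \]
For $u\in U$, the finitely many relations \eqref{eq:newton} for $\nu=\omega$
remain true when evaluated at large $r$. They then say that the numbers
$\langle u,p_j+rq_j\rangle$ are the slopes of the Newton polygon for $\nu_r$.
Since $U$ is finite, $\trop_r(Z)=\{p_j+rq_j\}$ for large $r$.

Finally, $x^u(y_j)$ has $z$-adic order $\langle u,q_j\rangle$, so $y_j$ has a
limit in $X(\sigma)$ exactly when $q_j\in\sigma$. In that case, for
$u\in\sigma^\vee\cap M$, the valuation of $x^u(\lim y_j)$ is
$\langle u,p_j\rangle$ if $\langle u,q_j\rangle=0$, and is $\infty$ otherwise.
This is the limit of $\langle u,p_j+rq_j\rangle$.
\end{proof}

We will need the well-known connectedness of tropicalizations, though only to
handle the finiteness hypothesis. It is often proved analytically, so we note
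that it too follows from the proposition.

\begin{cor}\label{cor:conn}
If $W\subseteq V$ is an irreducible closed subvariety, then $\trop(W(K))$ is
connected.
\end{cor}

\begin{proof}
Let $D$ be open and closed in $\trop(W(K))$, and let $\xi\ne\xi'$ be points of
$W(K)$ with $\trop(\xi)\in D$. We show that $\trop(\xi')\in D$. Any two points
of $W$ lie on an irreducible curve, so we may assume that $W$ is a curve.
Replacing $V$ by an orbit closure, we may assume that $W$ meets $T$.

Choose points $b,b'$ over $\xi,\xi'$ on the smooth projective model of $W$,
and a nonconstant function $h$ whose only pole is $b$. Then $z=1/(h-h(b'))$
vanishes only at $b$ and has a pole at $b'$. Regard the generic point of $W$
as a finite subscheme $Z\subseteq T_{K(z)}$. By (T1), $\trop_r(Z)$ lies in
$\trop(W(K))$. Every $y_j$ has limit $\xi$, so $\trop_r(Z)$ lies in $D$ for
large $r$, and by continuity for all $r$. Proposition~\ref{prop:paths}(2),
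applied with $1/z$ in place of $z$, shows that some point of $\trop_r(Z)$ tends
to $\trop(\xi')$ as $r\to-\infty$.
\end{proof}

\section{The generic translate}\label{sec:moving}

In this section the $X_i$ are defined over an algebraically closed field $K_0$
with value group $\R$. We take $K$ to be an algebraic closure of
$K_0(a_1,\dots,a_k)$, valued so that the $a_j$ have valuation zero and their
residues are algebraically independent over the residue field of $K_0$. With
$w$ as in \eqref{eq:stable}, put
\[
s=(1+a_1z^{w_1},\dots,1+a_kz^{w_k})\in S(F),\qquad
Z=Y_s=\textstyle\bigcap_is_i^{-1}X_i\subseteq T_F .
\]
The coordinates of $s$ are algebraically independent over $K_0$. So $Z$ is a
base change of the generic fiber of $Y\to S$, and is finite because
$\dim Y=\dim S$. Note that
\begin{equation}\label{eq:s}
\nu_r(1+a_jz^{w_j})=\min(0,rw_j).
\end{equation}

\subsection*{Tropical multiplicities}
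We first identify $\trop_r(Z)$ at $r=0$.

\begin{prop}\label{prop:start}
We have $\trop_0(Z)=\Trop(X_1)\cdots\Trop(X_m)$.
\end{prop}

\begin{proof}
Fix a small $r<0$. Give $L$ an extension of $\nu_r$, with valuation ring
$L^\circ$. By \eqref{eq:s}, $\trop_r(Z)$ is supported on
$\Trop(Y)\cap f^{-1}(rw)$. Let $(v,rw)$ be a point of this set, lying in the
facet $P$. By \eqref{eq:stable} and continuity, it suffices to show that $v$
occurs in $\trop_r(Z)$ exactly $\ell=m(P)[\Z^k:f(N_P)]$ times.

Choose $b\in K_0$ of valuation $r$. Translate $Y$ and $s$ by a $K_0$-point of
$T\times S$ with $S$-coordinates $b^{-w_j}$, so that $(v,rw)$ becomes $0$. The
coordinates of $s$ now have the same residues as the $a_j(z/b)^{w_j}$, and
these are algebraically independent over the residue field of $K_0$. Let
$K_0^\circ$ be the valuation ring of $K_0$, and let $\cO$ be the local ring of
$S_{K_0^\circ}$ at the generic point of its closed fiber. Then $s$ defines a
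local homomorphism $\cO\to L^\circ$.

Let $\mathcal Y$ be the closure of $Y$ in $(T\times S)_{K_0^\circ}$. Every
element of $\cO$ is a unit times an element of $K_0^\circ$. Hence $\cO$ is a
valuation ring, and the localization $\mathcal Y_\cO$ is torsion-free, so flat,
over it. Its base change $\mathcal Z\subseteq T_{L^\circ}$ is therefore flat
over $L^\circ$, with generic fiber $Z_L$. By (T2), the closed fiber of
$\mathcal Y$ is a sum of $m(P)$ cosets, each of degree $[\Z^k:f(N_P)]$ over
$S$. So the closed fiber of $\mathcal Z$ has length $\ell$.

Since $L$ is algebraically closed, $L^\circ$ is henselian. By (H),
$\mathcal Z$ is the disjoint union of a finite $L^\circ$-scheme and a scheme
with empty closed fiber. The finite part is flat, hence free of rank $\ell$.
Its $L$-points are the points of $Z$ in $T(L^\circ)$, that is, those with
tropicalization $0$.
\end{proof}

\subsection*{Algebraic multiplicities}
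Assume now that $\Delta$ is admissible for $C$. Let $R=K[[z]]$. Since
$s\in S(R)$ and $s\equiv1\pmod z$, the scheme
\[ \Gamma=\textstyle\bigcap_is_i^{-1}(\ol X_i)_R\subseteq V_R \]
has closed fiber $I=\bigcap_i\ol X_i$. Its generic fiber meets the torus in
$Z_{K((z))}$.

\begin{lem}\label{lem:boundary}
Let $\xi\in I(K)$ lie over $\ol C$. Any point $y$ of the generic fiber of
$\Gamma$ which specializes to $\xi$ lies in the torus.
\end{lem}

\begin{proof}
Say $\xi\in O(\sigma)$ and $y\in O(\tau)$, so that $\tau$ is a face of
$\sigma$. Suppose that $\tau\ne\{0\}$. Write $d_i$ for the dimension of
$\ol X_i\cap\ol{O(\tau)}$ at $\xi$. Then $d_1<\dim X_1$, since $X_1$ is dense in
$\ol X_1$.

Let $i\ge2$, and let $W$ be a component of $\ol X_i\cap O(\sigma)$ through
$\xi$. By (T3), near $\trop(\xi)$ the set $\Trop(W)$ is covered by the
projections along $\sigma$ of the cells $Q$ of $\Trop(X_i)$ with
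$\trop(\xi)\in\ol Q$. These cells satisfy $\sigma\subseteq\rho(Q)$ by
Proposition~\ref{prop:fan}(1). So (T1) gives
$\dim W\le\dim X_i-\dim\sigma$. Near $\xi$, the orbit $O(\sigma)$ is cut out of
$\ol{O(\tau)}$ by $\dim\sigma-\dim\tau$ coordinates, so
$d_i\le\dim X_i-\dim\tau$. Adding up,
\[ \textstyle\sum_id_i<(m-1)(n-\dim\tau)=\dim O(\tau)^{m-1}. \]

The point $s_iy$ lies on $\ol X_i\cap O(\tau)$ and specializes to $\xi$, so its
coordinates have transcendence degree at most $d_i$ over $K_0$. But the ratios
$(s_iy)/(s_1y)$ make up the image of $s$ in the quotient torus
$O(\tau)^{m-1}$, and this image is generic over $K_0$. This contradicts the
displayed inequality.
\end{proof}

\begin{prop}\label{prop:end}
If $\xi$ is an isolated point of $I$ lying over $\ol C$, then $i_K(\xi)$ is the
number of indices $j$ with $\lim y_j=\xi$.
\end{prop}

\begin{proof}
Let $A$ be the local ring of $\prod_is_i^{-1}(\ol X_i)_R\subseteq V_R^m$ at the
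point $(\xi,\dots,\xi)$ of the closed fiber. It is flat over $R$. Let
$g=(g_1,\dots,g_k)$ be a regular sequence defining the diagonal of $V^m$ near
this point. Then $i_K(\xi)$ is the Euler characteristic of the Koszul complex
of $g$ on $A/zA$.

By (H), the ring $A/(g)=\cO_{\Gamma,\xi}$ is finite over $R$, and hence so are
the Koszul homology modules $H_j=H_j(g;A)$. The long exact sequence for
multiplication by $z$ on $A$ gives
\[
i_K(\xi)=\sum_j(-1)^j\big(\dim_KH_j/zH_j-\dim_K\ker(z|H_j)\big)
=\sum_j(-1)^j\rank_RH_j .
\]
The modules $H_j[1/z]$ are supported at the points $y$ of the generic fiber of
$\Gamma$ which specialize to $\xi$. By Lemma~\ref{lem:boundary}, these are
points of $Z_{K((z))}$. The localization of $A$ at such a point is the local
ring of $Y_{K((z))}$ at the closed point $(y,s)$, and has dimension $k$. Since
$s$ is generic over $K_0$ and $\dim Y=\dim S$, the point $(y,s)$ lies over a
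generic point of $Y_{K_0}$. A scheme of finite type over a field is
Cohen--Macaulay at its generic points, and this property is preserved by field
extension. So our local ring is Cohen--Macaulay, and the system of parameters
$g$ is a regular sequence in it.

Thus $H_j[1/z]=0$ for $j>0$, and $i_K(\xi)=\rank_R\cO_{\Gamma,\xi}$. This rank
is the number of geometric points of $Z$ with limit $\xi$, counted with their
lengths.
\end{proof}

\section{The lifting theorem}\label{sec:main}

We return to a field $K$ which is complete or algebraically closed, and
possibly trivially valued. The following statement contains Theorems~6.4
and~6.10 and Proposition~6.7 of \cite{OR}.

\begin{thm}\label{thm:main}
Let $X_1,\dots,X_m\subseteq T$ be pure-dimensional closed subschemes whose
codimensions add up to $\dim T$. Let $C$ be a connected component of
$\bigcap_i\Trop(X_i)$, and let $\Delta$ be admissible for $C$, with $X(\Delta)$
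smooth. Let $\Xi$ be the set of closed points of $\bigcap_i\ol X_i$ lying over
$\ol C$.
\begin{enumerate}
\item If $\Xi$ is finite, then its points are isolated in $\bigcap_i\ol X_i$,
and
\[ \sum_{\xi\in\Xi}i_K(\xi)=\sum_{v\in C}i(v). \]
\item If some $\sigma\in\Delta$ contains the recession cones of all cells of
$C$, then $\Xi$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
We first enlarge the field. Choose an algebraically closed valued extension
$K_0$ of $K$ with value group $\R$, and let $K'\supset K_0$ be the field
constructed in section~\ref{sec:moving}. By (T3),
Proposition~\ref{prop:fan}(2) and Corollary~\ref{cor:conn}, the points of
$I(K')$ over $\ol C$ are those of a union of connected components of $I_{K'}$.
These components are defined over the algebraic closure of $K$. So $\Xi$ is
finite if and only if they have dimension zero, in which case they are just
the points above $\Xi$. Since $\operatorname{Tor}$ and the stable intersection
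commute with field extension, we may assume that $K=K'$.

(1) Let $Z$ be as in section~\ref{sec:moving}. For $r\ge0$ each $s_i$ has
tropicalization zero by \eqref{eq:s}, so $\trop_r(Z)$ lies in $\Sigma$. As $C$
is open and closed in $\Sigma$, Proposition~\ref{prop:paths}(1) shows that the
number of points of $\trop_r(Z)$ in $C$ is constant for $r\ge0$. By
Proposition~\ref{prop:start}, it equals $\sum_{v\in C}i(v)$.

For large $r$ the points of $\trop_r(Z)$ move along the rays $p_j+rq_j$, each
of which eventually stays in one component of $\Sigma$. We claim that this
component is $C$ exactly when $y_j$ has a limit in $\Xi$. If the ray eventually
lies in $C$, then it eventually lies in some $P\in\cP$, so $q_j\in\rho(P)$ lies
in a cone of $\Delta$. By Proposition~\ref{prop:paths}(2), $y_j$ has a limit
lying over $\ol C$. This limit is in the closed fiber $I$ of $\Gamma$, hence in
$\Xi$. Conversely, if $\lim y_j\in\Xi$, then the ray converges in $E$ to a point
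of $\ol C$. By Proposition~\ref{prop:fan}(2) it eventually lies in
$\ol C\cap N_\R=C$. The claim and Proposition~\ref{prop:end} now give
\[
\sum_{v\in C}i(v)=\#\{j:\lim y_j\in\Xi\}=\sum_{\xi\in\Xi}i_K(\xi).
\]

(2) By Lemma~\ref{lem:poly}(1), $\ol C$ meets only strata of faces of $\sigma$,
so the components of $I$ lying over $\ol C$ are contained in the affine variety
$X(\sigma)$. Each $u\in\sigma^\vee\cap M$ is bounded below on $C$, so
$\val(x^u)$ is bounded below on $\Xi$. A nonconstant regular function on an
irreducible variety omits only finitely many values. Hence $x^u$ is constant on
each irreducible component of $I$ over $\ol C$. These functions generate the
coordinate ring of $X(\sigma)$, so each such component is a point.
\end{proof}

\begin{cor}
If $C$ is bounded, then the closed points of $\bigcap_iX_i$ over $C$ are finite
in number, and their multiplicities add up to $\sum_{v\in C}i(v)$.
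\end{cor}

\begin{proof}
The fan whose only cone is $\{0\}$ is admissible, and satisfies the condition
in Theorem~\ref{thm:main}(2).
\end{proof}

\section{An example}\label{sec:example}

The following variant of an example in \cite[\S1]{Mor} shows how the points
move. Take $t,c\in K$ with $\val(t)=1$ and $\val(c)>0$, and consider the curves
\[ X_1=\{y=1\},\qquad X_2=\{x^2+(y-1+c)x+t=0\} \]
in $\G_m^2$. Here $\Sigma=C=[0,1]\times\{0\}$. Putting $x'=(1+a_1z^{w_1})x$,
the scheme $Z$ is given by
\[ y=1,\qquad x'^2+(a_2z^{w_2}+c)\,x'+t=0 . \]
For $r\ge0$, the Newton polygon of this quadratic gives
\[
\trop_r(Z)=\{(h,0),\,(1-h,0)\},\qquad
h=\min\big(rw_2,\ \val(c),\ \tfrac12\big).
\]
At $r=0$ the two points are the endpoints of $C$, which form the stable
intersection. They move inward as $r$ grows. They stop at the valuations of the
roots of $x^2+cx+t$, that is, at the tropicalization of $X_1\cap X_2$.

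If instead $t=0$, we obtain the two lines of the introduction, and $C$ is a
ray. Now $\trop_r(Z)$ is the single point $(\min(rw_2,\val(c)),0)$. When $c=0$
it never stops, and converges to $(\infty,0)$. This is the tropicalization of
the point $(0,1)$ at which the closures of the lines meet in
$\A^1\times\G_m$.

\end{document}
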